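\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathrm K}
\newcommand{\tK}{\widetilde{\mathrm K}}
\renewcommand{\H}{\mathrm H}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\rk}{rk}
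\DeclareMathOperator{\ch}{ch}

\title{Motivic Chern classes on affine surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fasel and Yakerson that motivic Chern
classes classify rank $2$ bundles on normal affine surfaces and rank $3$ bundles
on normal affine threefolds over an algebraically closed field. The proof
applies to all affine schemes of finite type of these dimensions, in any
characteristic. It compares the motivic filtration with Chern classes by a
computation on projective space, and makes no use of algebraic cycles on the
singular scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth affine variety of dimension $d\leq 3$ over an algebraically closed
field, a vector bundle of rank $d$ is determined by its Chern classes, and these
can take arbitrary values. This is due to Murthy and Swan for surfaces
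\cite{MS}, and to Mohan Kumar and Murthy for threefolds \cite{MKM}. Fasel and
Yakerson \cite{FY} recently proved the same for normal varieties, with Chow
groups replaced by the motivic cohomology of Elmanto and Morrow \cite{EM}. They
also predicted that normality could be dropped.

The aim of this paper is to give a simpler proof of their classification, which
confirms this prediction along the way. Write $\Vect_n(X)$ for the set of rank
$n$ bundles on $X$ up to isomorphism.

\begin{thmx}\label{thm:A}
Let $X$ be an affine scheme of finite type and of dimension at most $2$ over an
algebraically closed field. Then
\[
(c_1,c_2)\colon \Vect_2(X)\longrightarrow
\H^{2,1}_{\mot}(X,\Z)\times\H^{4,2}_{\mot}(X,\Z)
\]
is bijective.
\end{thmx}

\begin{thmx}\label{thm:B}
Let $X$ be an affine scheme of finite type and of dimension at most $3$ over an
algebraically closed field. Then
\[
(c_1,c_2,c_3)\colon \Vect_3(X)\longrightarrow
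\H^{2,1}_{\mot}(X,\Z)\times\H^{4,2}_{\mot}(X,\Z)\times\H^{6,3}_{\mot}(X,\Z)
\]
is bijective.
\end{thmx}

As in \cite{MKM} and \cite{FY}, we pass from bundles to $\K_0(X)$ and descend a
filtration one step at a time. The difficulty is the last step, where one needs
$c_3\colon F^3_{\mot}\K_0(X)\to\H^{6,3}_{\mot}(X,\Z)$ to be bijective. In
\cite{FY} the source of this map is first shown to be generated by smooth
points, by two applications of a Bertini theorem and a study of the filtration
on the complement of a curve and with supports in that curve. The proof is then
completed by Grothendieck's Riemann--Roch formula for a point and by Krishna's
solution of Murthy's conjecture on zero cycles \cite{Krishna}.

None of these steps is needed here. They are replaced by the remark that an
additive natural operation from $\K_0$ to motivic cohomology is determined by
its values on the bundles $\OO_{\PP^n}(1)$. This identifies the projections
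$p_j$ of the filtration onto its graded pieces as
\[
p_0=\rk,\qquad p_1=c_1,\qquad p_2=-c_2,\qquad 2p_3=c_3\ \text{ modulo torsion},
\]
on every quasi-projective scheme. What remains is to see that
$\H^{6,3}_{\mot}(X,\Z)$ is a $\Q$-vector space, and this is a vanishing
statement with finite coefficients. The torsion-freeness of this group is also
an input of \cite{FY}, where it is proved in characteristic zero and referred in
general to forthcoming work of Elmanto and Morrow. Our argument follows that of
\cite{FY} at the primes invertible in the field, and we supply a proof at the
characteristic.

The two other main results of \cite{FY} can now be read off from
Theorem~\ref{thm:B}. In particular the description by smooth points becomes a
consequence of the classification. Let $F^3_{\sm}\K_0(X)\subset\K_0(X)$ be the
subgroup spanned by the classes of smooth closed points.

\begin{corx}\label{cor:C}
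For a reduced affine threefold $X$ over an algebraically closed field, one has
$F^3_{\mot}\K_0(X)=F^3_{\sm}\K_0(X)$.
\end{corx}

\begin{corx}\label{cor:D}
For a reduced affine threefold $X$ over an algebraically closed field, every
element of $\H^{2,1}_{\mot}(X,\Z)\times\H^{4,2}_{\mot}(X,\Z)$ is the pair of
Chern classes of a rank $2$ bundle.
\end{corx}

Testing additive operations on projective spaces is an old idea. It goes back to
Grothendieck's splitting principle \cite{Grothendieck} and underlies the
Riemann--Roch theorems of Panin and Smirnov \cite{Panin}. A counterpart of the
formula $2p_3=c_3$ for zero cycles on singular varieties is proved by Levine
\cite{Levine}. Finally, \cite{FY} reports an unpublished proof by Morrow of
Corollary~\ref{cor:C} in all dimensions, through Milnor $K$-theory and a theorem
of Kato and Saito. We use neither of these last two results, nor any result of
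\cite{FY}.

\subsection*{Structure of the paper}
Section~\ref{sec:recollection} lists the foundations that we take from
\cite{EM}, and Section~\ref{sec:divisibility} shows that
$\H^{6,3}_{\mot}(X,\Z)$ is uniquely divisible. Section~\ref{sec:chern} contains
the lemma on additive operations. We apply it in Section~\ref{sec:low} to obtain
Theorem~\ref{thm:A}, and in Section~\ref{sec:last} to obtain
Theorem~\ref{thm:B} and its corollaries.

\subsection*{Notation and conventions}
All schemes are separated and of finite type over an algebraically closed field
$k$. A threefold is a scheme of pure dimension $3$. We abbreviate
$\H^{i,j}_{\mot}(Y,\Z)=\H^i(\Z(j)_{\mot}(Y))$ to $\H^{i,j}(Y)$, and we write
$\tK_0(Y)$ for the kernel of the rank. The results above can be checked on
connected components, so from now on $X$ is connected.

\section{Recollection on motivic cohomology}\label{sec:recollection}

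Elmanto and Morrow construct a natural, complete, multiplicative filtration
$F^\bullet_{\mot}\K(Y)$ of the spectrum $\K(Y)=F^0_{\mot}\K(Y)$, with graded
pieces $\Z(j)_{\mot}(Y)[2j]$ \cite[Theorem 1.1(1)]{EM}. Put
\[
A^j(Y):=\pi_0F^j_{\mot}\K(Y).
\]
The image of the natural map $\iota\colon A^j(Y)\to\K_0(Y)$ is denoted by
$F^j_{\mot}\K_0(Y)$. There are natural exact sequences
\begin{equation}\label{eq:les}
\H^{2j-1,j}(Y)\xrightarrow{\partial}A^{j+1}(Y)\to A^j(Y)
\xrightarrow{p_j}\H^{2j,j}(Y)\to\pi_{-1}F^{j+1}_{\mot}\K(Y),
\end{equation}
and products $A^i\times A^j\to A^{i+j}$ compatible with $\iota$ and with the
maps $p_j$. We need the following properties, which are contained in
\cite[Theorems 1.1 and 1.14]{EM}.

\begin{enumerate}
\item\label{it:low} (low weights) One has $\H^{-1,0}(Y)=0$, and there are natural
isomorphisms $\OO(Y)^\times\simeq\H^{1,1}(Y)$ and
$c_1\colon\Pic(Y)\simeq\H^{2,1}(Y)$.
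\item\label{it:van} (vanishing) One has $\H^{i,j}(Y)=0$ for $i>j+\dim Y$.
\item\label{it:pbf} (projective bundles) The $\Z(j)_{\mot}$ are Nisnevich sheaves
and satisfy the projective bundle formula.
\item\label{it:smooth} (smooth case) On smooth schemes, the cohomology and the
filtration are the classical ones. In particular, on $\PP^n$ the group
$\H^{2j,j}$ is freely generated by $h^j$ for $0\leq j\leq n$, where
$h=c_1(\OO(1))$; moreover $p_0$ is the rank and $p_1([\OO(1)]-1)=h$.
\item\label{it:rat} (rational splitting) The Adams decomposition gives a natural
splitting $\K_0(Y)\otimes\Q\simeq\bigoplus_j\H^{2j,j}(Y)\otimes\Q$ of the
filtration (see also \cite[Corollary 4.60]{Bouis}). Its components are thus
natural homomorphisms
\[
s_j\colon\K_0(Y)\to\H^{2j,j}(Y)\otimes\Q
\quad\text{with}\quad s_j(\iota a)=p_j(a)\otimes 1\ \text{ for }a\in A^j(Y).
\]
\end{enumerate}

\begin{lm}\label{lm:connective}
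One has $\pi_nF^j_{\mot}\K(Y)=0$ for $n<j-\dim Y$. In particular, if
$\dim Y\leq3$, then $p_2$ is surjective and $p_3$ is bijective.
\end{lm}

\begin{proof}
By \eqref{it:van}, the $i$-th graded piece has no homotopy in degrees below
$i-\dim Y$. Hence the groups $\pi_n(F^j_{\mot}\K(Y)/F^m_{\mot}\K(Y))$ are
eventually constant in $m$ for each $n$, and are zero for $n<j-\dim Y$. The
first claim follows by completeness, and the second by \eqref{eq:les}.
\end{proof}

\begin{lm}\label{lm:injective}
For every $Y$, the maps $A^2(Y)\to A^1(Y)\to\K_0(Y)$ are injective.
\end{lm}

\begin{proof}
By \eqref{eq:les} and \eqref{it:low}, we only need
$\partial\colon\OO(Y)^\times\to A^2(Y)$ to be zero. Every unit is pulled back
from $\Gm$, and $A^2(\Gm)=0$ by Lemma~\ref{lm:connective}.
\end{proof}

From now on we regard $A^1(Y)$ and $A^2(Y)$ as subgroups of $\K_0(Y)$.

\section{Divisibility of the top cohomology group}\label{sec:divisibility}

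This section proves the following statement, which is not needed for surfaces.

\begin{prop}\label{prop:divisible}
If $X$ is affine of dimension at most $3$, then $\H^{6,3}(X)$ is uniquely
divisible.
\end{prop}

Fix a prime $\ell$. If $\ell$ is invertible in $k$, let
$S=\mathrm{R}\Gamma_{\mathrm{et}}(-,\mu_\ell^{\otimes3})$. If
$\ell=p=\operatorname{char}k$, let $S=\Z_p(3)^{\mathrm{syn}}/p$ be mod $p$
syntomic cohomology. In both cases, motivic cohomology modulo $\ell$ is
described by a fiber sequence
\begin{equation}\label{eq:fiber}
\Z(3)_{\mot}/\ell\longrightarrow S\longrightarrow
Q:=L_{\mathrm{cdh}}\tau^{>3}S,
\end{equation}
where $L_{\mathrm{cdh}}$ is cdh sheafification; see \cite[Theorem 5.10]{Bouis},
and \cite[Corollary 4.40]{EM} for $\ell=p$. We use two standard facts about $S$.

\begin{enumerate}
\item[(a)] If $\ell$ is invertible and $U$ is affine, then $\H^nS(U)=0$ for
$n>\dim U$. This is Artin's theorem \cite[VI, Theorem 7.2]{Milne}.
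\item[(b)] Let $\ell=p$. On $\mathbb F_p$-algebras, $S$ commutes with filtered
colimits and has no cohomology in degrees $>4$. If $R$ is henselian local with
residue field $\kappa$, then
\[
\H^4S(R)\simeq\H^4S(\kappa)\simeq
\operatorname{coker}\bigl(1-C^{-1}\colon
\Omega^3_\kappa\to\Omega^3_\kappa/d\Omega^2_\kappa\bigr),
\]
where $C^{-1}$ is the inverse Cartier operator. See
\cite[Theorems 5.1 and 5.2]{AMMN}, and \cite[Corollary 8.21]{BMS} for the
computation on fields by logarithmic forms.
\end{enumerate}

\begin{lm}\label{lm:local}
If $\dim Y\leq3$ and $n>3$, every class in $\H^nS(Y)$ vanishes on some Nisnevich
cover of $Y$.
\end{lm}

\begin{proof}
For invertible $\ell$, an affine open cover will do, by (a). For $\ell=p$, by
(b) it suffices to show that $\H^4S(\kappa)=0$ for each residue field $\kappa$ of
$Y$. This is a classical bound on the $p$-dimension of $\kappa$ (compare
\cite{KK}), and we recall a proof.

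If $\kappa$ has transcendence degree $<3$ over $k$, then $\Omega^3_\kappa=0$.
Otherwise all $3$-forms are closed, the Cartier operator $C$ identifies
$\Omega^3_\kappa/d\Omega^2_\kappa$ with $\Omega^3_\kappa$, and we must show that
$C-1$ is surjective on $\Omega^3_\kappa$. Choose a normal projective model of
$\kappa$. For an effective Weil divisor $D$ on it, the $3$-forms with poles
bounded by $D$ form a finite dimensional $k$-vector space $V_D$, and these spaces
exhaust $\Omega^3_\kappa$. Each is stable under $C$, because $C$ preserves
regular forms at smooth points and $C(f^p\omega)=fC(\omega)$. As $C$ is
$p^{-1}$-linear and $k$ is algebraically closed, $V_D$ is the direct sum of a
subspace on which $C$ is nilpotent and a subspace with a basis fixed by $C$. The
map $C-1$ is invertible on the first. On the second it is given in coordinates by
$a\mapsto a^{1/p}-a$, which is surjective.
\end{proof}

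\begin{lm}\label{lm:cdh}
If $\dim Y\leq3$, then $Q(Y)=0$.
\end{lm}

\begin{proof}
Suppose otherwise. Since $Q$ takes values in degrees $>3$, there is a least $n$
such that $G:=\H^nQ(-)$ is nonzero on some scheme of dimension $\leq3$, and
$n>3$. Descent and the minimality of $n$ show that, among schemes of dimension
$\leq3$,
\begin{enumerate}
\item[(i)] $G(Y)\to G(U)$ is injective if $U\to Y$ is a Nisnevich cover;
\item[(ii)] $G(Y)\to G(Y')\oplus G(Z)$ is injective if $Y'\to Y$ is proper and an
isomorphism outside the closed subscheme $Z\subset Y$.
\end{enumerate}
Indeed, the terms of the \v{C}ech nerve in (i) and the scheme $Y'\times_YZ$ in
(ii) again have dimension $\leq3$. By noetherian induction, choose $Y$ of
dimension $\leq3$ with $G(Y)\neq0$ such that $G$ vanishes on all closed
subschemes $Z\subsetneq Y$. By (ii), $Y$ is integral.

Let $\alpha\in G(Y)$. By the definition of $Q$, there is a cdh cover $U\to Y$ such
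that $\alpha|_U$ comes from $\H^nS(U)$. After refinement, this cover is a
Nisnevich cover $U\to Y'$ followed by a proper cdh cover $Y'\to Y$
\cite[Proposition 12.28]{MVW}. The latter has a section over the generic point
of $Y$. Replace $Y'$ by the closure of this section, and $U$ by its preimage.
Now $Y'\to Y$ is proper and birational, so $\dim U\leq3$. By
Lemma~\ref{lm:local} we may refine $U$ so that $\alpha|_U=0$. Then
$\alpha|_{Y'}=0$ by (i), and $\alpha=0$ by (ii). This contradicts $G(Y)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:divisible}]
By \eqref{eq:fiber} and Lemma~\ref{lm:cdh}, we have
$\Z(3)_{\mot}(X)/\ell\simeq S(X)$, whence an exact sequence
\[
\H^5S(X)\to\H^{6,3}(X)\xrightarrow{\ \ell\ }\H^{6,3}(X)\to\H^6S(X).
\]
Since $X$ is affine, the outer groups vanish by (a) or (b).
\end{proof}

\section{Motivic Chern classes and additive operations}\label{sec:chern}

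By \eqref{it:pbf}, Grothendieck's construction \cite{Grothendieck} gives natural
Chern classes $c_i\colon\K_0(Y)\to\H^{2i,i}(Y)$ on quasi-projective schemes. They
satisfy the Whitney formula, and $c_1(x)=c_1(\det x)$. The splitting principle
holds as well: any $x\in\K_0(Y)$ becomes an integral combination of line bundles
on some tower of projective bundles over $Y$, and pullback to such a tower is
split injective on motivic cohomology.

\begin{lm}\label{lm:test}
Let $M$ be the functor $\H^{2j,j}(-)$ or $\H^{2j,j}(-)\otimes\Q$. Let
$\theta\colon\K_0(Y)\to M(Y)$ be group homomorphisms, natural in the connected
quasi-projective scheme $Y$. If $\theta([\OO_{\PP^n}(1)])=0$ for all large $n$,
then $\theta=0$.
\end{lm}

\begin{proof}
By the splitting principle, it is enough to show that $\theta([L])=0$ for a line
bundle $L$. This is clear if $L$ is globally generated, since $L$ is then a
pullback of $\OO_{\PP^n}(1)$ for every large $n$. In general, choose a very ample
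$N$ such that $L\otimes N$ is globally generated. We have $(1-[N])^r=0$ for some
$r$, because $1-[\OO(1)]$ is nilpotent on projective space. Multiplying this
relation by $[L]$ expresses $[L]$ as an integral combination of the globally
generated line bundles $L\otimes N^{\otimes i}$, $1\leq i\leq r$.
\end{proof}

\section{Low pieces of the filtration}\label{sec:low}

For normal schemes the next result is in \cite[Section 5]{FY}, from which we
borrow the class $u(x)$ used in the proof.

\begin{prop}\label{prop:low}
Let $Y$ be connected and quasi-projective. Then $A^1(Y)=\tK_0(Y)$, $p_1=c_1$ and
$p_2=-c_2$. Consequently
\[
F^3_{\mot}\K_0(Y)=\{x\in\tK_0(Y)\mid c_1(x)=0,\ c_2(x)=0\}.
\]
\end{prop}

\begin{proof}
By \eqref{it:smooth}, Lemma~\ref{lm:test} applies to
$x\mapsto p_0(x)-\rk(x)\cdot1$. The element $1\in\H^{0,0}(Y)$ has infinite order,
as one sees at a closed point, so $A^1(Y)=\ker p_0=\tK_0(Y)$. Next, the lemma
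applies to $x\mapsto p_1(x-\rk x)-c_1(x)$. Thus $p_1=c_1$, and by \eqref{it:low}
the group $A^2(Y)=\ker p_1$ consists of the classes of rank zero and trivial
determinant.

For $x\in\K_0(Y)$ we may therefore set
\[
u(x):=x-\rk x-([\det x]-1)\in A^2(Y).
\]
We have $u(x+y)=u(x)+u(y)-([\det x]-1)([\det y]-1)$, and multiplicativity gives
\[
p_2u(x+y)=p_2u(x)+p_2u(y)-c_1(x)c_1(y).
\]
Since $c_2(x+y)=c_2(x)+c_2(y)+c_1(x)c_1(y)$, the operation $p_2u+c_2$ is
additive. Both $u$ and $c_2$ vanish on line bundles, so $p_2u+c_2=0$ by
Lemma~\ref{lm:test}. As $u$ is the identity on $A^2(Y)$, we get $p_2=-c_2$. The
last assertion follows because $F^3_{\mot}\K_0(Y)=\ker p_2$ by \eqref{eq:les}.
\end{proof}

\begin{cor}\label{cor:cosets}
If $X$ is affine of dimension at most $3$, the map
\[
(c_1,c_2)\colon\tK_0(X)\to\H^{2,1}(X)\times\H^{4,2}(X)
\]
is surjective, and its fibers are the cosets of $F^3_{\mot}\K_0(X)$.
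\end{cor}

\begin{proof}
Given $(a_1,a_2)$, choose a line bundle $L$ with $c_1(L)=a_1$ and, by
Lemma~\ref{lm:connective}, a class $y\in A^2(X)$ with $p_2(y)=-a_2$. Then
$c_1(y)=0$ and $c_2(y)=a_2$, so $[L]-1+y$ maps to $(a_1,a_2)$. By the Whitney
formula, two classes have the same $c_1$ and $c_2$ exactly when $c_1$ and $c_2$
vanish on their difference, and Proposition~\ref{prop:low} applies.
\end{proof}

To return to vector bundles, recall two theorems on an affine scheme $X$ over
$k$. A bundle of rank $>\dim X$ has a trivial line bundle as a summand
\cite{Serre}, and stably isomorphic bundles of rank $\geq\dim X$ are isomorphic
\cite{Suslin}. Together they say that
\begin{equation}\label{eq:stable}
\Vect_n(X)\to\tK_0(X),\quad E\mapsto[E]-n,
\qquad\text{is bijective for }n\geq\dim X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $F^3_{\mot}\K_0(X)=0$ by Lemma~\ref{lm:connective}, so it remains to combine
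Corollary~\ref{cor:cosets} with \eqref{eq:stable}.
\end{proof}

\section{Last piece of the filtration}\label{sec:last}

The map $p_3$ is only defined on $A^3$, but rationally it extends to the additive
operation $s_3$ on the whole of $\K_0$. We can therefore compute it on projective
space too.

\begin{prop}\label{prop:RR}
Let $Y$ be connected and quasi-projective. For every $a\in A^3(Y)$, one has
$c_3(\iota a)=2p_3(a)$ in $\H^{6,3}(Y)\otimes\Q$.
\end{prop}

\begin{proof}
The third component $\ch_3=\frac16(c_1^3-3c_1c_2+3c_3)$ of the Chern character is
additive, and sends a line bundle $L$ to $c_1(L)^3/6$. For $n\geq3$ we have
$\H^{6,3}(\PP^n)\otimes\Q=\Q h^3$, so
$s_3([\OO(1)])=\lambda\ch_3([\OO(1)])$ for some $\lambda\in\Q$. Restriction to
linear subspaces shows that $\lambda$ is independent of $n$. By
Lemma~\ref{lm:test}, $s_3=\lambda\ch_3$ on every $Y$.

To find $\lambda$, let $b\in A^3(\PP^3)$ be the cube of
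$[\OO(1)]-1\in A^1(\PP^3)$. Then
\[
s_3(\iota b)=p_3(b)=h^3,\qquad
\ch_3(\iota b)=\tfrac16(3^3-3\cdot2^3+3)h^3=h^3,
\]
so $\lambda=1$. Finally $c_1(\iota a)$ and $c_2(\iota a)$ vanish by
Proposition~\ref{prop:low}, and therefore
$p_3(a)=s_3(\iota a)=\ch_3(\iota a)=\frac12c_3(\iota a)$.
\end{proof}

\begin{cor}\label{cor:c3}
If $X$ is affine of dimension at most $3$, then
$c_3\colon F^3_{\mot}\K_0(X)\to\H^{6,3}(X)$ is an isomorphism of groups.
\end{cor}

\begin{proof}
The target is a $\Q$-vector space by Proposition~\ref{prop:divisible}, so
$c_3\circ\iota=2p_3$ on $A^3(X)$, and this map is an isomorphism by
Lemma~\ref{lm:connective}. Since $\iota\colon A^3(X)\to F^3_{\mot}\K_0(X)$ is
surjective, both $\iota$ and $c_3$ are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:stable}, we have to prove that
\begin{equation}\label{eq:total}
(c_1,c_2,c_3)\colon\tK_0(X)\to\H^{2,1}(X)\times\H^{4,2}(X)\times\H^{6,3}(X)
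\end{equation}
is bijective. By Corollary~\ref{cor:cosets}, this means that $c_3$ maps each
coset $x+F^3_{\mot}\K_0(X)$ bijectively onto $\H^{6,3}(X)$. For
$z\in F^3_{\mot}\K_0(X)$ the classes $c_1(z)$ and $c_2(z)$ vanish, so
$c_3(x+z)=c_3(x)+c_3(z)$. Corollary~\ref{cor:c3} finishes the proof.
\end{proof}

We end with the two corollaries. Let $X$ be a reduced affine threefold. For a
rank $3$ bundle $E$ on $X$, put
$e(E):=\sum_i(-1)^i[\Lambda^iE^\vee]\in\tK_0(X)$. Then
\begin{equation}\label{eq:euler}
(c_1,c_2,c_3)(e(E))=(0,0,2c_3(E)).
\end{equation}
Indeed, by the splitting principle this is an identity between integral
polynomials in the Chern roots $t_1,t_2,t_3$ of $E$. It may be checked over $\Q$,
where it follows from
$\ch(e(E))=\prod_i(1-\exp(-t_i))=t_1t_2t_3+(\text{higher terms})$.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $z$ be a smooth closed point. By excision and \eqref{it:smooth}, motivic
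cohomology with supports in $z$ is classical, so by purity it vanishes in weights
$j<3$. Thus $\H^{2j,j}(X)\to\H^{2j,j}(X\smallsetminus\{z\})$ is injective for
$j<3$. The class $[k(z)]$ restricts to zero on $X\smallsetminus\{z\}$, so its
rank and its first two Chern classes vanish. It lies in $F^3_{\mot}\K_0(X)$ by
Proposition~\ref{prop:low}.

Conversely, let $x\in F^3_{\mot}\K_0(X)$. Proposition~\ref{prop:divisible} and
Theorem~\ref{thm:B} provide a rank $3$ bundle $E$ with $2c_3(E)=c_3(x)$. Then
$x=e(E)$, by \eqref{eq:euler} and the injectivity of \eqref{eq:total}. Let $V$ be
a finite dimensional space of sections generating $E$. The pairs
$(y,s)\in X\times V$ with $s(y)=0$ form a scheme of dimension at most $\dim V$,
and the part over the singular locus of $X$ has dimension less than $\dim V$.
Hence the zero scheme $Z$ of a general $s\in V$ is finite and lies in the smooth
locus. The Koszul complex of $s$ then resolves $\OO_Z$, so
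$x=e(E)=[\OO_Z]\in F^3_{\sm}\K_0(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
We use Murthy's splitting theorem \cite[Theorems 3.7 and 3.8]{Murthy}: if $X$ is
a reduced affine threefold over $k$ such that $F^3_{\sm}\K_0(X)$ has no
$2$-torsion, then every rank $3$ bundle $E$ with $e(E)=0$ is of the form
$E'\oplus\OO_X$. The hypothesis on torsion holds by Corollaries~\ref{cor:C} and
\ref{cor:c3} and Proposition~\ref{prop:divisible}. Given $(a_1,a_2)$,
Theorem~\ref{thm:B} provides a rank $3$ bundle $E$ with Chern classes
$(a_1,a_2,0)$. Then $e(E)=0$, by \eqref{eq:euler} and the injectivity of
\eqref{eq:total}. The summand $E'$ has rank $2$ and Chern classes $(a_1,a_2)$.
\end{proof}

\end{document}
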